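\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cal}[1]{\mathcal{#1}}
\newcommand{\WM}{\widetilde{\mathcal M}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\K}{\mathbf K}
\newcommand{\Ks}{\mathbf K^{\mathrm{sm}}}
\newcommand{\Z}{\mathbb Z}
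\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ralg}{\mathbb R_{\mathrm{alg}}}

\title[Classification of definable sets in tame expansions]
{The classification of definable sets in tame expansions of real closed fields by a dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the sets definable in a dense pair $\la \cal M,P\ra$ of real closed fields up to definable bijection. The complete invariants are a dimension with values in $\N^2$ and the integer-valued Euler characteristics of the pair, which we construct. More generally, for every expansion of a real closed field by a dense set satisfying the tameness conditions of Eleftheriou, G\"unayd\i n and Hieronymi, we prove that the Grothendieck ring is that of the small sets, and we classify all non-small definable sets in terms of small ones. Applications to dense pairs include: (i) every non-small definable set is in definable bijection with the disjoint union of some $P^l\times M^k$ and a small set, (ii) no definable set is in definable bijection with itself minus a point, and (iii) it is decidable whether two $\emptyset$-definable sets are in definable bijection.
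\end{abstract}

\maketitle

\section{Introduction}

Two numbers can be read off a cell decomposition of a set definable in an o-minimal expansion of a real closed field: its dimension and its Euler characteristic. A basic theorem of the subject says that two definable sets are in definable bijection exactly when these numbers agree (\cite[Chapter 8, (2.11)]{vdd-book}). Definable sets have also been classified in $p$-adic fields (\cite{cl}), and, in terms of the residue field and value group, in algebraically closed and $T$-convex valued fields (\cite{hk, yin}), where the classification underlies motivic integration. In this paper we prove such a theorem for tame expansions of real closed fields by a dense set.

The oldest expansion of this kind is $\la\R,\Ralg\ra$, the real field with a predicate for the real algebraic numbers, whose theory was shown to be decidable by A. Robinson \cite{rob}. It is a dense pair in the sense of van den Dries \cite{vdd-dense}. Other examples $\WM=\la\cal M,P\ra$ arise when $P$ is a multiplicative group with the Mann property (\cite{dg}) or a dense independent set (\cite{dms}). Eleftheriou, G\"unayd\i n and Hieronymi \cite{egh} isolated three tameness conditions common to all of them. From these they obtained a decomposition of definable sets into \emph{cones}, and an invariant of definable bijections, the \emph{large dimension} $\ldim$. The sets of large dimension $0$ are called \emph{small}. The decomposition was refined in \cite{egh2, el-prod}, and small sets were embedded into powers of $P$, in the main examples, in \cite{el-small}.

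These results provide the analogues of cells and of dimension, but not of the Euler characteristic. To our knowledge, it was not even known whether a set definable in $\la\R,\Ralg\ra$ can be in definable bijection with itself minus a point. By \cite{ks}, this asks whether the Grothendieck ring of the structure vanishes. The tameness conditions alone cannot decide the matter, since the ring does vanish for the real field with the group $2^\Z3^\Z$ (see Section \ref{sec-mann}).

We now state the results. The first one holds under the three conditions of \cite{egh} and a fourth one, which is automatic if $\cal M$ is a pure real closed field or $P$ is independent (Section \ref{sec-setting}).\\

\noindent\textbf{Classification Theorem (\ref{thm-euler}, \ref{lem-lead}, \ref{thm-main}).}
\begin{enumerate}
\item \emph{The Grothendieck ring of the small sets maps isomorphically onto that of $\WM$. So every definable set $X$ has an Euler class $E(X)$ in the former.}
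\item \emph{If $\ldim X=k\ge1$, then after removing sets of large dimension $<k$, $X$ is in definable bijection with $S\times M^k$ for a small set $S$. The class $\lambda(X)$ of $S$ up to finite-to-finite definable correspondences depends only on $X$.}
\item \emph{Two non-small definable sets are in definable bijection if and only if they have the same invariants $\ldim$, $\lambda$ and $E$.}
\end{enumerate}
\smallskip

In a dense pair, we can take $S=P^l$ in (2), and we write $\Dim X=(k,l)$. There we also classify the small sets. By an \emph{Euler characteristic} of $\WM$ we mean a ring homomorphism from its Grothendieck ring to $\Z$.\\

\noindent\textbf{Theorem for dense pairs (\ref{thm-ring}, \ref{thm-dense}).} \emph{Let $\WM$ be a dense pair of real closed fields. Its Euler characteristics form a non-empty profinite space $\Omega$, and its Grothendieck ring is $C(\Omega,\Z)$. Two non-empty definable sets $X,Y$ are in definable bijection if and only if $\Dim X=\Dim Y$ and $\varepsilon(X)=\varepsilon(Y)$ for all $\varepsilon\in\Omega$.}\\

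For a set $X\sub M^n$ defined with parameters from $P$, all Euler characteristics take the same value, namely the o-minimal Euler characteristic of $X\cap P^n$. Such sets are therefore classified by three integers, and for $\emptyset$-definable sets these can be computed (Corollary \ref{cor-P}). For example, in $\la\R,\Ralg\ra$ the set of transcendental numbers is in definable bijection with $[0,1)$, but with neither $(0,1)$ nor $[0,1]$. In Section \ref{sec-other} we also complete the classification when $P$ is independent. We do not treat dense pairs of arbitrary o-minimal structures, nor the small sets of Mann pairs.

Let us describe the proofs. Outside a set of smaller large dimension, a definable set is a small disjoint union of $\cal L$-definable sets, where $\cal L$ is the language of $\cal M$. We add up the o-minimal Euler characteristics of these sets, and correct the result, by induction, with the classes of the sets that were removed. The difficulty is to show that the choices do not matter. The obstruction is the difference between the two exceptional sets of a generically defined bijection. This way of analyzing a filtration by dimension comes from the work of Zakharevich \cite{zak} and Lin--Shinder \cite{ls} on varieties, where the obstruction can be non-zero. Here it is controlled by Proposition \ref{prop-straight}. The reduction of a Grothendieck ring to that of auxiliary sets follows the pattern of \cite{hk}.

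Small sets in dense pairs present a different problem. For $t\in M\sm P$, the set $P\cap(-\infty,t)$ has no endpoint and no preferred Euler characteristic. Moving $t$ to a position infinitesimally to the right or to the left of a nearby point of $P$ gives the two values $0$ and $-1$. In general we move all parameters to a nearby definable type. We then show that the resulting numbers determine the class of a set, \emph{without using auxiliary sets of larger dimension} (Proposition \ref{prop-inv}). This is an inversion theorem for an integral transform, in the spirit of Schapira \cite{sch}. The bound on dimension is what turns an equality of classes into a bijection.

\section{The setting}\label{sec-setting}

Throughout, $\cal M$ is an o-minimal expansion of a real closed field in a language $\cal L$, and $\WM=\la\cal M,P\ra$ with $P\sub M$. We do not assume that $\WM$ is saturated. We fix a sufficiently saturated and strongly homogeneous elementary extension $\WM^*=\la\cal M^*,P^*\ra$, and write $X^*$ for the interpretation of a definable set $X$ in it. `Definable' refers to the pair and `$\cal L$-definable' to its o-minimal reduct, both with parameters. The operator $\dcl$ is the definable closure of the reduct, and $\chi$ is the o-minimal Euler characteristic. For a tuple $a$ from $M^*$ we set
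$$\rk(a/A)=\text{the $\dcl$-rank of $a$ over $A\cup P^*$}.$$
A definable set $X$ is \emph{small} if no $\cal L$-definable function maps a power of $X$ onto a set containing an interval.

\subsection{Assumptions} We assume the conditions of \cite[Section 2.1]{egh}. That is, in every model of the theory of $\WM$:
\begin{itemize}
\item[(I)] $P$ is small;
\item[(II)] each formula over $A$ is equivalent to a boolean combination of formulas $\exists z\in P^m\,\varphi(x,z)$, with $\varphi$ an $\cal L_A$-formula;
\item[(III)] if $A\sm P$ is $\dcl$-independent over $P$, then closures of $A$-definable sets are $\cal L_A$-definable.
\end{itemize}
We also assume the following for $A=M$.
\begin{itemize}
\item[(IV)$_A$] Every finite tuple $a$ from $M^*$ is interdefinable over $A$, in $\WM^*$, with a tuple $(c,b)$ such that $\rk(c/A)=0$ and $b$ is $\dcl$-independent over $A\cup P^*$.
\end{itemize}

\subsection*{Notation-terminology} We write $X\cong Y$ if there is a definable bijection $X\to Y$, and $\sqcup$ for disjoint union. For $X\sub S\times M^n$ and $s\in S$, the fiber over $s$ is $X_s$. A definable map is \emph{finite-to-one} if its fibers have bounded finite size. By saturation, it is enough that they are finite in $\WM^*$.

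\subsection{Examples} Conditions (I)--(III) hold for dense pairs, dense independent sets, and dense subgroups of $\R^{>0}$ with the Mann property whose subgroups of $n$-th powers have finite index (\cite[Section 2.2]{egh}). Condition (IV) is a pointwise form of the strong structure theorem \cite[Theorem 5.12]{egh}, whose hypothesis is verified in \cite{egh2} in the two cases below. We give a direct proof.

\begin{lemma}\label{lem-IV}
If $\cal M$ is a real closed field, possibly with constants, then \textup{(IV)}$_A$ holds for all $A\sub M$. If $P$ is $\dcl$-independent, then \textup{(IV)}$_M$ holds.
\end{lemma}
\begin{proof}
In the first case, let $F=\dcl(A\cup P^*)$, let $I\sub F[x]$ be the ideal of $a$, and let $c$ generate the field of definition of $I$. An automorphism of $\WM^*$ fixing $A$ and $a$ preserves $F$ and $I$, and hence fixes $c$. So $c$ is definable from $A$ and $a$. Let $b\sub a$ be a transcendence basis of $F(a)$ over $F$. Since $I$ is generated over $\Q(c)$, the tuple $a$ is algebraic over $\Q(c,b)$, and so $a\sub\dcl(cb)$.

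In the second case, let $\cal B$ be a $\dcl$-basis of $M$ over $P$, and $b\sub a$ a basis over $M\cup P^*$. Then $P^*\cup\cal B\cup b$ is independent. Hence there is a least finite $F\sub P^*$ with $a\sub\dcl(F\cup\cal B\cup b)$. Its increasing enumeration $c$ is fixed by every automorphism fixing $M$ and $a$.
\end{proof}

\subsection{Basic facts} We use the following results of \cite{egh}. The first may be taken as the definition of large dimension, with $\ldim\emptyset=-\infty$.

\begin{fact}\label{fact} In $\WM^*$, the following hold.
\begin{enumerate}
\item If $X$ is $A$-definable, then $\ldim X=\max_{a\in X}\rk(a/A)$. Every tuple $a$ lies in an $A$-definable set of large dimension $\rk(a/A)$. A set is small if and only if $\ldim\le0$, and $\ldim=\dim$ on $\cal L$-definable sets.
\item The set $\dcl(A\cup P^*)$ is definably closed in $\WM^*$.
\item In an $A$-definable family $\{X_y\}$, the set $\{y:\ldim X_y=k\}$ is $A$-definable.
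\item A definable map on an $\cal L$-definable set of dimension $\le k$, where $k\ge1$, agrees with an $\cal L$-definable map outside a set of large dimension $<k$.
\end{enumerate}
\end{fact}

For (1), see \cite[4.7, 4.27, 6.9--6.11]{egh}. Items (2) and (3) are \cite[6.2, 5.5]{egh}, and (4) is \cite[5.7(2)]{egh} combined with cell decomposition. It follows that $\ldim$ is invariant under definable bijections and does not increase under definable maps. Also, if $S$ is small and $X\sub S\times M^n$, then $\ldim X=\max_{s\in S^*}\ldim X^*_s$.

\subsection{Grothendieck groups} Let $\cal C$ be a class of definable sets closed under $\cong$, $\sqcup$ and definable subsets. Its Grothendieck group is the group completion of the monoid $(\cal C/{\cong},\sqcup)$. Thus $[X]=[Y]$ if and only if $X\sqcup C\cong Y\sqcup C$ for some $C\in\cal C$. We write $\K$ for the group of all definable sets, $\K^{\le k}$ for that of the sets with $\ldim\le k$, and $\Ks=\K^{\le0}$. Both $\K$ and $\Ks$ are rings under cartesian product.

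A function $w:S\to\Z$ is \emph{definable} if it has finitely many level sets, all definable. For $S\in\cal C$ we set $\int_Sw=\sum_j j\,[w^{-1}(j)]$, which is linear in $w$. If $\pi:R\to S$ is finite-to-one, the lexicographic order splits $R$ into finitely many sets on which $\pi$ is injective. Hence
\begin{equation}\label{eq-fin}
\int_Rw=\int_S\Big(s\mapsto\sum_{\pi(r)=s}w(r)\Big).
\end{equation}
Since an open interval is the union of a point and two copies of itself, we also have, whenever $Y\times(0,1)^d\in\cal C$,
\begin{equation}\label{eq-sign}
[Y\times(0,1)^d]=(-1)^d[Y].
\end{equation}
If $P$ is a subfield, the same holds with $(0,1)\cap P$ in place of $(0,1)$.

\section{Bundles}\label{sec-bundles}

In this section we compare arbitrary definable sets and bijections with small families of $\cal L$-definable ones. The main results are Propositions \ref{prop-pres} and \ref{prop-straight}.

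\subsection{The integral of a bundle}

\begin{defn}
A \emph{bundle} over a small set $S$ is a definable set $Z\sub S\times M^n$ such that $Z^*_s$ is $\cal L$-definable for every $s\in S^*$.
\end{defn}

\begin{lemma}\label{lem-cells}
Let $Z$ be an $A$-definable bundle over $S$. There are finitely many non-empty $A$-definable sets $S_j\sub S$, integers $d_j\le\ldim Z$, and an $A$-definable bijection $Z\to\bigsqcup_jS_j\times(0,1)^{d_j}$ which commutes with the projections to $S$ and is $\cal L$-definable on each fiber.
\end{lemma}
\begin{proof}
By compactness, a single $\cal L$-formula $\theta(x,y)$ defines all fibers. By elimination of imaginaries in $\cal M$, we may assume that each fiber is defined by a unique parameter $y(s)$. The map $s\mapsto y(s)$ is then $A$-definable. Apply cell decomposition to $\theta$, and use the field structure to map the fibers of each cell uniformly onto a cube.
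\end{proof}

In particular $s\mapsto\chi(Z_s)$ is definable, and we set
$$I(Z)=\int_S\chi(Z_s)=\sum_j(-1)^{d_j}[S_j]\in\Ks.$$
Bundles over $S$ are closed under boolean operations, and $I$ is additive.

\begin{defn}
Let $Z,Z'$ be bundles over $S,S'$. A bijection $Z\to Z'$ is \emph{fibered} if its graph $G$, with coordinates rearranged, is a bundle over $S\times S'$, and the set $R=\{(s,s'):G_{s,s'}\ne\emptyset\}$ projects finite-to-one to $S$ and to $S'$.
\end{defn}

\begin{lemma}\label{lem-fibered}
If there is a fibered bijection $Z\to Z'$, then $I(Z)=I(Z')$.
\end{lemma}
\begin{proof}
The fiber $Z_s$ is the disjoint union of the injective projections of the sets $G_{s,s'}$, for $s'\in R_s$. By \eqref{eq-fin}, $I(Z)=\int_R\chi(G_{s,s'})$. The same holds for $Z'$.
\end{proof}

\subsection{Generic bijections} Fix $k\ge1$. For definable sets $X,Y$ of large dimension $\le k$, write $X\approx_kY$ if $X\sm X_0\cong Y\sm Y_0$ for some definable $X_0\sub X$ and $Y_0\sub Y$ of large dimension $<k$. This is an equivalence relation, compatible with $\sqcup$. For a set $Y$ definable in $\WM^*$, let
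$$Y^\sharp=\{x:\ \ldim(Y\cap U)=k\text{ for every open box }U\ni x\}.$$
By Fact \ref{fact}(3), this operation is definable in families, with no new parameters.

\begin{lemma}\label{lem-sharp}
In $\WM^*$, let $D$ be $\cal L$-definable with $\dim D\le k$. Let $Y$ be a definable subset of $D$, or the graph of a definable map on such a subset. Then $Y^\sharp$ is $\cal L$-definable and $\ldim(Y\triangle Y^\sharp)<k$.
\end{lemma}
\begin{proof}
Apply Fact \ref{fact}(4) to the indicator function of the subset and to the map, extended by $0$. We obtain an $\cal L$-definable $H$ with $\dim H\le k$ and $\ldim(Y\triangle H)<k$. So $Y^\sharp=H^\sharp$ is the set of points at which $H$ has local dimension $k$. This set is $\cal L$-definable, and $\dim(H\triangle H^\sharp)<k$.
\end{proof}

\begin{prop}\label{prop-pres}
If $\ldim X\le k$, then $X\approx_kZ$ for a bundle $Z\sub S\times M^k$. If $X$ is $A$-definable and \textup{(IV)}$_A$ holds, all data can be chosen $A$-definable.
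\end{prop}
\begin{proof}
The first statement is the case $A=M$ of the second. Let $a\in X^*$ have rank $k$ over $A$, and take $(c,b)$ as in (IV)$_A$. By Fact \ref{fact}(2), $b$ has length $k$. So $a$ lies in an $A$-definable set admitting an $A$-definable injection into $S_a\times M^k$, with $S_a$ small. Every other point of $X^*$ lies in an $A$-definable set of large dimension $<k$. By compactness, $X\approx_kY$ for some $Y\sub S\times M^k$, where $S$ is a finite disjoint union of sets $S_a$. Define $Z$ by $Z_s=(Y_s)^\sharp$. By Lemma \ref{lem-sharp}, $Z$ is a bundle and $\ldim(Y\triangle Z)<k$.
\end{proof}

\begin{prop}\label{prop-straight}
Let $Z,Z'$ be bundles over $S,S'$ of large dimension $\le k$, and let $\varphi:Z\sm B\to Z'\sm B'$ be a definable bijection, where $\ldim B,\ldim B'<k$. Then there are bundles $W\sub Z$ and $W'\sub Z'$, and a fibered bijection $\psi:W\to W'$, whose graph differs from that of $\varphi$ by a set of large dimension $<k$.
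\end{prop}
\begin{proof}
We work in $\WM^*$ and omit the stars. All ranks are over $M$. Let $G$ be the graph of $\varphi$, so that $G_{s,s'}\sub Z_s\times Z'_{s'}$, and let $R=\{(s,s'):\ldim G_{s,s'}=k\}$.\smallskip

\noindent\textbf{Claim.} \emph{$R$ projects finite-to-one to $S$ and to $S'$.}\smallskip

Fix $s\in S$. By Fact \ref{fact}(4), the $S'$-component of $\varphi(s,-)$ agrees, outside a set of large dimension $<k$, with an $\cal L$-definable map $F$ on $Z_s$. If $(s,s')\in R$, then $F^{-1}(s')$ has dimension $k$. As $\dim Z_s\le k$, this happens for only finitely many $s'$. The other projection is symmetric, and the claim follows.\smallskip

Define $H\sub Z\times Z'$ by $H_{s,s'}=(G_{s,s'})^\sharp\cap(Z_s\times Z'_{s'})$. By Lemma \ref{lem-sharp}, $H$ is a bundle over $S\times S'$ and $\ldim(G\triangle H)<k$. Its fibers outside $R$ are empty. Let
$$H_0=\{(z,z')\in H:\ \forall (y,y')\in H\ (y=z\leftrightarrow y'=z')\}.$$
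For fixed $(s,s')$, the claim shows that this condition involves only finitely many fibers of $H$. Hence $H_0$ is a bundle, and so are its projections $W\sub Z$ and $W'\sub Z'$. It is the graph of a fibered bijection $\psi:W\to W'$.

Since $H_0\sm G\sub H\sm G$, it remains to show that every $(z,z')\in G$ of rank $k$ lies in $H_0$. Such a pair lies in $H$, and both $z$ and $z'$ have rank $k$. If $(z,y')\in H$, then this pair has rank at least $k$, so it lies in $G$, and $y'=z'$. Symmetrically, $(y,z')\in H$ implies $y=z$.
\end{proof}

Note that $Z\sm W$ and $Z'\sm W'$ are then bundles of large dimension $<k$.

\section{The Euler class}\label{sec-euler}

We now show that the non-small sets add neither generators nor relations to the Grothendieck ring, at any level of the filtration by large dimension.

\begin{theorem}\label{thm-euler}
For every $k$, the natural map $\iota_k:\Ks\to\K^{\le k}$ is an isomorphism. Hence $\Ks\to\K$ is an isomorphism of rings. Its inverse $E$ satisfies $E(Z)=I(Z)$ for every bundle $Z$.
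\end{theorem}
\begin{proof}
By Lemma \ref{lem-cells} and \eqref{eq-sign}, a bundle $Z$ of large dimension $\le k$ has class $\iota_k(I(Z))$. By Proposition \ref{prop-pres} and induction on $k$, the map $\iota_k$ is onto.

For injectivity, we construct by induction a homomorphism $E_k:\K^{\le k}\to\Ks$ such that $E_k\circ\iota_k$ is the identity and $E_k(Z)=I(Z)$ for all bundles of large dimension $\le k$. Let $E_0$ be the identity. Let $k\ge1$, and write $E$ for $E_{k-1}$. A \emph{presentation} of a set $X$ with $\ldim X\le k$ is a definable bijection $f:X\sm X_0\to Z\sm B$, where $Z$ is a bundle of large dimension $\le k$, and $X_0\sub X$ and $B\sub Z$ have large dimension $<k$. Presentations exist by Proposition \ref{prop-pres}. We set
\begin{equation}\label{eq-E}
E_k(X)=I(Z)-E(B)+E(X_0).
\end{equation}

\noindent\textbf{Claim.} \emph{This does not depend on the presentation.}\smallskip

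Adding a set of large dimension $<k$ to $X_0$, and its image to $B$, does not change \eqref{eq-E}. So it suffices to compare two presentations with the same $X_0$. They yield a bijection $\varphi:Z\sm B\to Z'\sm B'$, and we must show that
$$I(Z)-E(B)=I(Z')-E(B').$$
Take $\psi:W\to W'$ from Proposition \ref{prop-straight}. Let $D$ be the set on which $\varphi$ and $\psi$ are both defined and agree, and let $D'=\varphi(D)$. Then $\ldim(Z\sm D)<k$. Computing $E(Z\sm D)$ in two ways gives
$$E(B)+E\big((Z\sm B)\sm D\big)=I(Z\sm W)+E(W\sm D),$$
and likewise with primes. Now $\varphi$ maps $(Z\sm B)\sm D$ onto $(Z'\sm B')\sm D'$, and $\psi$ maps $W\sm D$ onto $W'\sm D'$. Therefore
$$I(Z\sm W)-E(B)=I(Z'\sm W')-E(B').$$
Adding the equality $I(W)=I(W')$ of Lemma \ref{lem-fibered} proves the claim.\smallskip

Presentations can be transported along definable bijections and combined by disjoint union, so $E_k$ is a homomorphism on $\K^{\le k}$. The presentation with $Z=\emptyset$ shows that $E_k$ extends $E_{k-1}$. The identity presentation of a bundle shows that $E_k(Z)=I(Z)$. Finally, $\K$ is the direct limit of the groups $\K^{\le k}$.
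\end{proof}

We call $E(X)$ the \emph{Euler class} of $X$. If $X$ is $\cal L$-definable, then $E(X)=\chi(X)\cdot1$.

\section{Classification theorem}\label{sec-class}

Besides $\ldim$ and $E$, one more invariant is needed.

\begin{defn}
Two small sets $S,S'$ are \emph{commensurable} if there is a definable $R\sub S\times S'$ whose two projections are surjective and finite-to-one.
\end{defn}

\begin{lemma}\label{lem-lead}
If $\ldim X=k\ge1$, then $X\approx_kS\times M^k$ for a non-empty small set $S$. Moreover, for small $S$ and $S'$, we have $S\times M^k\approx_kS'\times M^k$ if and only if $S$ and $S'$ are commensurable.
\end{lemma}
\begin{proof}
The first statement follows from Proposition \ref{prop-pres} and Lemma \ref{lem-cells}, with $S=\bigsqcup_{d_j=k}S_j$. If $S\times M^k\approx_kS'\times M^k$, take $\psi:W\to W'$ from Proposition \ref{prop-straight}. All fibers of $W$ and $W'$ are non-empty, so the relation $R$ attached to $\psi$ witnesses commensurability. Conversely, let $R\to S$ be surjective and finite-to-one. Then $R\cong\bigsqcup_{j\ge1}S^{(j)}\times\{1,\dots,j\}$, where $S^{(j)}$ is the set of points with $j$ preimages. Since $\{1,\dots,j\}\times M^k\approx_kM^k$, we get $R\times M^k\approx_kS\times M^k$. The same applies to $R\to S'$.
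\end{proof}

We write $\lambda(X)$ for the commensurability class of $S$.

A set of large dimension $k$ need not contain any infinite $\cal L$-definable set, as $(M\sm P)^k$ shows. It nevertheless has room for every set of smaller large dimension.

\begin{lemma}\label{lem-embed}
If $\ldim C<\ldim X$, then there is a definable injection $C\to X$.
\end{lemma}
\begin{proof}
Let $k=\ldim X$. We use induction on $j=\ldim C$, the case $C=\emptyset$ being trivial.

We first embed $C$ into $M^k$. By repeated use of Lemma \ref{lem-lead}, $C$ embeds into $S\times M^j$ for some small $S\sub M^m$. The elements $u$ for which $x\mapsto\sum_ix_iu^i$ is not injective on $S$ are roots of non-zero polynomials whose coefficients have rank $0$. They form a small set, so some $u\in M$ gives an injection $S\to M$. As $j<k$, we may assume that $C\sub M^k$.

By Lemma \ref{lem-lead}, $X$ contains a copy of $M^k\sm B$ for some $B$ with $\ldim B<k$. Consider the definable set
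$$N=\{v\in M^k:\ \ldim\big((C+v)\cap B\big)\ge j\}.$$
Suppose $v\in N^*$ has rank $k$ over $M$. Take $c\in C^*$ with $c+v\in B^*$ and $\rk(c/Mv)\ge j$. Then
$$k+j\le\rk(c,v/M)=\rk(c,c+v/M)\le j+k-1,$$
which is absurd. So there is $v\in M^k\sm N$. Translation by $v$ embeds $C\sm C_1$ into $M^k\sm B$, and hence into $X$, where $\ldim C_1<j$. The complement of the image in $X$ still has large dimension $k$, so by induction $C_1$ embeds into it.
\end{proof}

\begin{theorem}[Classification Theorem]\label{thm-main}
Let $X,Y$ be non-small definable sets. Then $X\cong Y$ if and only if
$$\ldim X=\ldim Y,\qquad\lambda(X)=\lambda(Y),\qquad E(X)=E(Y).$$
Every triple consisting of an integer $k\ge1$, the commensurability class of a non-empty small set, and an element of $\Ks$ occurs.
\end{theorem}
\begin{proof}
The conditions are clearly necessary. Assume them, and let $k=\ldim X$. By Lemma \ref{lem-lead}, $X\sm X_0\cong Y\sm Y_0$ for subsets $X_0,Y_0$ of large dimension $<k$. Then $E(X_0)=E(Y_0)$. By Theorem \ref{thm-euler}, $[X_0]=[Y_0]$ already in $\K^{\le k-1}$. So $X_0\sqcup C\cong Y_0\sqcup C$ for some $C$ with $\ldim C<k$. By Lemma \ref{lem-embed}, $X\sm X_0\cong D\sqcup C$ for some $D$. Hence
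$$X\cong D\sqcup C\sqcup X_0\cong D\sqcup C\sqcup Y_0\cong Y.$$
For the last statement, start from $S\times M^k$. By Lemma \ref{lem-embed}, we can remove a copy of any small set, and we can add any other. This changes $E$ by an arbitrary element of $\Ks$, and does not change $\ldim$ or $\lambda$.
\end{proof}

\begin{remark}
Assumption (IV) cannot be weakened. Lemmas \ref{lem-lead} and \ref{lem-embed} imply that a set of large dimension $k$ embeds into some $S\times M^k$ with $S$ small. Applied to a set of large dimension $\rk(a/M)$ containing $a$, this gives back (IV)$_M$.
\end{remark}

\section{Dense pairs}\label{sec-dense}

In this section $\cal M$ is a real closed field and $P$ is a proper dense real closed subfield. We call a set \emph{$P$-semialgebraic} if it is definable in the ordered field $P$. Such sets and maps extend canonically to real closed extensions of $P$. We also write $\chi$ for their Euler characteristic.

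\subsection{Small sets}

\begin{fact}[{\cite[Theorems 2 and 3(3)]{vdd-dense}}]\label{fact-vdd}
Every definable subset of $P^n$ is the trace of an $\cal L$-definable subset of $M^n$. For every definable $f:P^n\to P$ there are $P$-semialgebraic $f_1,\dots,f_m$ such that $f(x)\in\{f_1(x),\dots,f_m(x)\}$ for all $x$.
\end{fact}

Every small set $S$ is in definable bijection with a subset of some $P^n$. This is proved in \cite{el-small}, and can be seen as follows. Let $S$ be defined over $P$ and a tuple $t$ algebraically independent over $P$, and hence over $P^*$. Each coordinate of $a\in S^*$ is algebraic over $P^*(t)$. Its minimal polynomial, with denominators cleared and one coefficient normalized, is a uniquely determined element of $P^*[t,y]$. So $a$ is interdefinable over $t$ with a tuple from $P^*$, and compactness applies.

For definable $X\sub P^n$, let $\dim X$ be the least dimension of a $P$-semialgebraic set containing $X$ (compare \cite[Section 2]{bm}). By Fact \ref{fact-vdd}, it is invariant under definable bijections. It is therefore defined for all small sets.

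\begin{lemma}\label{lem-dim}
A definable $X\sub P^n$ contains a $P$-semialgebraic set of dimension $\dim X$. Two non-empty small sets are commensurable if and only if they have the same dimension.
\end{lemma}
\begin{proof}
By cell decomposition in $P$, we may assume that $\dim X=n\ge 1$. Write $X=Y\cap P^n$ with $Y$ $\cal L$-definable. If $Y$ has empty interior, a non-zero polynomial over $M$ vanishes on it. Expanding the coefficients in a basis of $M$ over $P$, we find a non-zero polynomial over $P$ vanishing on $X$, a contradiction. So $Y$ has interior, and by density $X$ contains a box of $P^n$.

A relation witnessing commensurability is a finite union of graphs of partial bijections, so it preserves dimension. Conversely, two small sets of the same positive dimension embed into each other, by the first statement. The union of the graphs of the two embeddings witnesses commensurability. The case of finite sets is clear.
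\end{proof}

\begin{defn}
For a non-empty definable $X$, let $\Dim X=(0,\dim X)$ if $X$ is small, and $\Dim X=(\ldim X,\dim\lambda(X))$ otherwise.
\end{defn}

Thus $\Dim(P^l\times M^k)=(k,l)$. Let $\K_l$ be the Grothendieck group of the small sets of dimension $\le l$. Then $\Ks$ is the direct limit of the groups $\K_l$.

\subsection{Moving the parameters}
Fix a transcendence basis $\cal B$ of $M$ over $P$. From now on, $t=(t_1,\dots,t_r)$ denotes a tuple of distinct elements of $\cal B$. For a $P$-semialgebraic $V\sub P^r\times P^n$, let
$$V_t=\{x\in P^n:\ (t,x)\in V(M)\}.$$
By Fact \ref{fact-vdd}, every definable subset of $P^n$ has this form for some $t$ and $V$.

If $p(u)$ is a complete $r$-type over the ordered field $P$, we define $V_p\sub P^n$ in the same way, using a realization of $p$ in place of $t$. Recall that $p$ is \emph{definable} if all sets $V_p$ are $P$-semialgebraic. Let $\cal D_r$ be the set of definable $r$-types whose realizations are algebraically independent over $P$.

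Let $q\in\cal D_{r-1}$ be realized by $u'$, and let $\rho$ be a $P$-semialgebraic function defined at $u'$. We extend $q$ to types
$$(q,-\infty),\qquad(q,\rho^-),\qquad(q,\rho^+)$$
by placing $u_r$ below all of $\dcl(Pu')$, or immediately below or above $\rho(u')$ with respect to $\dcl(Pu')$. These types are in $\cal D_r$. For instance, `$(u',y,x)\in V$ for all $y$ slightly greater than $\rho(u')$' is a $P$-semialgebraic condition on $(u',x)$.

We say that a statement holds for $p$ \emph{near $t$} if there is a $P$-semialgebraic $U\sub P^r$ with $t\in U(M)$ such that it holds for all $p\in\cal D_r$ containing $U$. Such a $U$ has interior, and so it belongs to some $p\in\cal D_r$. Let $\cal R_t$ be the ring of functions $\cal D_r\to\Z$, modulo those that vanish near $t$. Restriction of types makes these rings a directed system. Its limit $\cal R$ is torsion-free and contains $\Z$.

\begin{lemma}\label{lem-empty}
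If $V_t=\emptyset$, then $V_p=\emptyset$ for $p$ near $t$.
\end{lemma}
\begin{proof}
Let $V^x=\{u:(u,x)\in V\}$, and let $W\sub P^r$ be the union of the interiors of the sets $V^x$, for $x\in P^n$. It is $P$-semialgebraic. If $p\in\cal D_r$ and $x\in V_p$, then $p$ contains $V^x$, hence its interior, and hence $W$. So it suffices to show that $t\notin W(M)$.

Suppose otherwise. By definable choice, there are $P$-semialgebraic functions $x(u)$ and $\delta(u)>0$ on $W$ such that $V^{x(u)}$ contains the ball of radius $\delta(u)$ around $u$. As $t$ is algebraically independent over $P$, it is interior to $W(M)$ and $\delta$ is continuous at $t$. By density, there is $u\in W\sub P^r$ with $|u-t|<\delta(u)$. Then $x(u)\in V_t$, a contradiction.
\end{proof}

\begin{prop}\label{prop-e}
There is a ring homomorphism $e:\Ks\to\cal R$ that sends $[V_t]$ to the germ of the function $p\mapsto\chi(V_p)$.
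\end{prop}
\begin{proof}
For fixed $t$ or $p$, the operations $V\mapsto V_t$ and $V\mapsto V_p$ commute with boolean operations and with products over $P^r$. Lemma \ref{lem-empty}, applied to a symmetric difference, shows that the germ depends only on the set $V_t$. It is then additive and multiplicative. Let $f$ be a definable bijection between subsets of powers of $P$. We apply Fact \ref{fact-vdd} to $f$ and $f^{-1}$. After partitioning its domain, we may assume that $f$ is the restriction of a $P$-semialgebraic injection $F$ to a set $V_t$, with $V\sub P^r\times\operatorname{dom}F$. Let $V'=(\mathrm{id}\times F)(V)$. Then $V'_t=f(V_t)$ and $V'_p=F(V_p)$, so $\chi(V'_p)=\chi(V_p)$.
\end{proof}

\subsection{Inversion}
Our next goal is to show that $e$ is injective on each $\K_l$. A function on a $P$-semialgebraic set is \emph{constructible} if it takes finitely many integer values, with $P$-semialgebraic level sets. For such a $w$, let $\int w\,d\chi=\sum_jj\,\chi(w^{-1}(j))\in\Z$. If $w$ is constructible on $B\times P^r$, then $w(-,t)$ is a definable function on $B$, and $w(-,p)$ is a constructible one for $p\in\cal D_r$. The induction requires a statement relative to a map $\pi$.

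\begin{prop}\label{prop-inv}
Let $\pi:B\to C$ be a $P$-semialgebraic map with $\dim B\le l$, and let $w$ be constructible on $B\times P^r$. Assume that
$$\int_{\pi^{-1}(c)}w(b,p)\,d\chi(b)=0\qquad\text{for all $c\in C$ and $p\in\cal D_r$}.$$
Then $\int_{\pi^{-1}(D)}w(-,t)=0$ in $\K_l$, for every $t$ of length $r$ and every set $D\sub C$ definable in $\WM$.
\end{prop}
\begin{proof}
We use induction on $r$. Let $r=0$. We may assume that $\pi$ is onto, so $\dim C\le l$. By cell decomposition in $P$, we can partition $B$ into sets $B_i$ on which $w$ has a constant value $w_i$, with $B_i$ in $P$-semialgebraic bijection over $C$ with $C_i\times((0,1)\cap P)^{d_i}$, where $C_i\sub C$. By \eqref{eq-sign},
$$\int_{\pi^{-1}(D)}w=\sum_i(-1)^{d_i}w_i\,[C_i\cap D]=\int_D\sum_i(-1)^{d_i}w_i1_{C_i}.$$
The last integrand takes the value $\int_{\pi^{-1}(c)}w\,d\chi=0$ at each $c$.

Now let $r>0$, and write $u=(u',u_r)$ and $t=(t',t_r)$.\smallskip

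\noindent\textbf{Step I: the jumps of $w$.} By quantifier elimination, $w$ is determined by the signs of finitely many polynomials $F_i(b,u)$ over $P$. For $b\in B$, let $f_b\in P[u]$ be the product of those $F_i(b,-)$ that are not the zero polynomial. Let $d$ bound the degrees of all $f_b$. Let $H$ be the set of pairs $h=(f,j)$, where $1\le j\le d$ and $f\in P[u]$ is irreducible, has degree $\le d$, involves $u_r$, and has leading coefficient $1$ in a fixed monomial order. Identifying $f$ with its coefficients, $H$ is $P$-semialgebraic. So is
$$B'=\{(b,(f,j))\in B\times H:\ f\text{ divides }f_b\}.$$
The projection $B'\to B$ is finite-to-one, and hence $\dim B'\le l$.

For $h=(f,j)$, let $\rho_h(u')$ be the $j$-th smallest root of $f(u',-)$, when this polynomial is non-zero and has at least $j$ roots. Define constructible functions
\begin{align*}
w_0(b,u')&=\lim_{y\to-\infty}w(b,u',y),\\
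J(b,h,u')&=\lim_{y\downarrow\rho_h(u')}w(b,u',y)-\lim_{y\uparrow\rho_h(u')}w(b,u',y),
\end{align*}
with $J=0$ when $\rho_h(u')$ is undefined. The same formulas hold in every real closed extension of $P$.

Let $u'$ be algebraically independent over $P$, in such an extension, and let $b\in B$. By Gauss's lemma, the distinct polynomials $f$ occurring in $H$ give non-associate irreducible polynomials $f(u',-)$ over $P(u')$. So the elements $\rho_h(u')$, $h\in H$, are distinct when defined, and the roots of $f_b(u',-)$ are exactly those with $(b,h)\in B'$. The function $w(b,u',-)$ is locally constant away from these roots. Therefore
\begin{equation}\label{eq-supp}
J(b,h,u')=0\quad\text{unless }(b,h)\in B'.
\end{equation}
Taking $u'=t'$, and noting that $t_r$ is not one of the roots, we also get
\begin{equation}\label{eq-jump}
w(b,t)=w_0(b,t')+\sum_{\substack{h:\ (b,h)\in B'\\ \rho_h(t')<t_r}}J(b,h,t').
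\end{equation}

\noindent\textbf{Step II: the hypothesis passes to $w_0$ and $J$.} Let $q\in\cal D_{r-1}$ and $c\in C$. The hypothesis for $p=(q,-\infty)$ gives
$$\int_{\pi^{-1}(c)}w_0(b,q)\,d\chi(b)=0.$$
Let $h\in H$. Subtracting the hypothesis for $(q,\rho_h^-)$ from that for $(q,\rho_h^+)$ gives
$$\int_{\pi^{-1}(c)}J(b,h,q)\,d\chi(b)=0.$$
This is trivially true if $\rho_h$ is undefined at $q$. By \eqref{eq-supp}, the last integral is that of $J(-,q)$ over the fiber at $(c,h)$ of the map
$$\pi':B'\to C\times H,\qquad\pi'(b,h)=(\pi(b),h).$$
So $(\pi,w_0)$ and $(\pi',J)$ satisfy the hypothesis for $r-1$.\smallskip

\noindent\textbf{Step III.} The set $D'=\{(c,h)\in D\times H:\rho_h(t')\text{ is defined and}<t_r\}$ is definable in $\WM$. By \eqref{eq-jump} and \eqref{eq-fin}, we have in $\K_l$
$$\int_{\pi^{-1}(D)}w(-,t)=\int_{\pi^{-1}(D)}w_0(-,t')+\int_{\pi'^{-1}(D')}J(-,t').$$
Both terms vanish by the inductive hypothesis.
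\end{proof}

\begin{cor}\label{cor-inj}
For every $l$, the composite $\K_l\to\Ks\to\cal R$ is injective. Hence $e$ and the maps $\K_l\to\Ks$ are injective.
\end{cor}
\begin{proof}
Let $X,Y$ be small sets of dimension $\le l$ with $e(X)=e(Y)$. We may assume that both lie in a $P$-semialgebraic set $B$ of dimension $\le l$. Write $X=V_t$ and $Y=V'_t$, with $V,V'\sub P^r\times B$. After enlarging $t$, there is a $P$-semialgebraic $U$ with $t\in U(M)$ such that $\chi(V_p)=\chi(V'_p)$ for all $p\in\cal D_r$ containing $U$. Apply Proposition \ref{prop-inv}, with $C$ a point, to
$$w(b,u)=1_U(u)\big(1_V(u,b)-1_{V'}(u,b)\big).$$
It gives $[X]-[Y]=0$ in $\K_l$.
\end{proof}

\subsection{The main results}
We identify $\K$ with $\Ks$ by Theorem \ref{thm-euler}. Let $\Omega$ be the space of ring homomorphisms $\K\to\Z$, with the topology of pointwise convergence.

\begin{theorem}\label{thm-ring}
The space $\Omega$ is non-empty and profinite, and evaluation is an isomorphism $\K\to C(\Omega,\Z)$.
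\end{theorem}
\begin{proof}
By Corollary \ref{cor-inj}, $\K$ embeds into $\cal R$, so it is non-zero and torsion-free. We show that it is additively generated by idempotents. Since $[P]=-1$, every element of $\K$ is the class of some set $X=V_t$.

The function $p\mapsto\chi(V_p)$ takes finitely many values. Indeed, by quantifier elimination, $V_p$ depends only on the ordering that $p$ induces on the polynomials in $u$ of some fixed degree. This is a $P$-semialgebraic ordering of a finite-dimensional vector space, and so it is lexicographic with respect to some basis. (This holds for all orderings over $\R$, and transfers to $P$.) So the sets $V_p$ belong to a single $P$-semialgebraic family.

Let $X^{(m)}$ be the set of lexicographically increasing $m$-tuples from $X$. Counting tuples with distinct entries gives $m!\,[X^{(m)}]=[X]([X]-1)\cdots([X]-m+1)$. Hence $e(X^{(m)})=\binom{e(X)}{m}$. Every integer-valued function on a finite set of integers is the restriction of an integer combination of the polynomials $\binom xm$. So the indicator functions of the level sets of $e(X)$ lie in $e(\K)$, and $[X]$ is an integer combination of idempotents.

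Let $\Omega'$ be the Stone space of the boolean algebra of idempotents of $\K$. The natural map $C(\Omega',\Z)\to\K$ is onto by the above, and injective because $\K$ is torsion-free. The homomorphisms $C(\Omega',\Z)\to\Z$ are the evaluations at points, so $\Omega=\Omega'$.
\end{proof}

\begin{theorem}[Classification in dense pairs]\label{thm-dense}
Let $X,Y$ be non-empty definable sets. Then $X\cong Y$ if and only if $\Dim X=\Dim Y$ and $\varepsilon(X)=\varepsilon(Y)$ for all $\varepsilon\in\Omega$.
\end{theorem}
\begin{proof}
Only sufficiency needs proof. By Theorem \ref{thm-ring}, $[X]=[Y]$. If the sets are not small, apply Theorem \ref{thm-main} and Lemma \ref{lem-dim}. If they are finite, they have the same size, as $\Z\sub\K$. So assume that they are subsets of powers of $P$, of dimension $l\ge1$.

By Corollary \ref{cor-inj}, $[X]=[Y]$ in $\K_l$. So $X\sqcup C\cong Y\sqcup C$ for some $C\sub P^n$ with $\dim C\le l$. Choose a $P$-semialgebraic $Q\supseteq C$ with $\dim Q\le l$. After adding disjoint points or intervals, we may assume that $\chi(Q)=0$. Then $X\sqcup Q\cong Y\sqcup Q$. By Lemma \ref{lem-dim}, $X$ contains a $P$-semialgebraic set $X_1$ of dimension $l$. The sets $X_1\sqcup Q$ and $X_1$ have the same dimension and Euler characteristic, so they are in $P$-semialgebraic bijection (\cite[Chapter 8, (2.11)]{vdd-book}). Hence $X\sqcup Q\cong X$, and likewise $Y\sqcup Q\cong Y$.
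\end{proof}

\begin{example}
Suppose $\cal B=\{t\}$. Apart from $\pm\infty$, the types in $\cal D_1$ are $a^+$ and $a^-$, for $a\in P$. The functions $a\mapsto\chi(V_{a^\pm})$ are constructible, and hence constant near $t$. So $e$ embeds $\K$ into $\Z\times\Z$, and it sends $P\cap(-\infty,t)$ to $(0,-1)$. Thus there are exactly two Euler characteristics.

If $\cal B$ has two distinct elements $t_1,t_2$, as in $\la\R,\Ralg\ra$, there are infinitely many. Indeed, consider $P\cap(-\infty,t_1+ct_2)$ for $c\in P$. At a type that leaves a point of $P^2$ in the direction $(v_1,v_2)$, its value is $0$ if $v_1+cv_2>0$, and $-1$ if $v_1+cv_2<0$. This gives infinitely many distinct elements of $C(\Omega,\{0,-1\})$.
\end{example}

\subsection{Corollaries of the classification}

\begin{cor}\label{cor-normal} In a dense pair of real closed fields:
\begin{enumerate}
\item If $\Dim X=(k,l)$ with $k\ge1$, then $X\cong(P^l\times M^k)\sqcup S$ for some small $S$.
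\item No definable set is in definable bijection with itself minus a point.
\item Two $\cal L$-definable sets are in definable bijection only if they are in $\cal L$-definable bijection.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), choose $S$ with class $[X]-(-1)^{k+l}$. Item (2) holds because $\K\ne0$. In (3), the two sets have the same $\dim$, and the same $\chi$ because $\Z\sub\K$.
\end{proof}

\begin{cor}\label{cor-P}
Let $X\sub M^n$ be $P$-definable. Then $X\cap P^n$ is $P$-semialgebraic and $[X]=\chi(X\cap P^n)$. So non-empty $P$-definable sets are classified, up to bijections definable with arbitrary parameters, by $\Dim X$ and $\chi(X\cap P^n)$. It is decidable whether two $\emptyset$-definable sets are in definable bijection.
\end{cor}
\begin{proof}
The set $X\cap P^n$ is $P$-semialgebraic by (II), since $P\preceq\cal M$. By (III), $P$ is definably closed in $\WM$. Hence $\mu(X)=\chi(X\cap P^n)$ is additive and invariant under $P$-definable bijections. A small $P$-definable set $S$ lies in a power of $P$, by Fact \ref{fact}(1), so $[S]=\mu(S)$ by cell decomposition and \eqref{eq-sign}. By Lemma \ref{lem-cells}, $[Z]=\mu(Z)$ for $P$-definable bundles. Since (IV)$_P$ holds, Proposition \ref{prop-pres} and induction on $\ldim X$ give $[X]=\mu(X)$.

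By Theorem \ref{thm-dense}, every $P$-definable set is therefore in definable bijection with exactly one of the sets
$$\{1,\dots,m\},\qquad(P^l\times M^k)\sqcup\{1,\dots,m\},\qquad(P^l\times M^k)\sqcup(P\times\{0,\dots,m\}),$$
where $m\ge0$ and $(k,l)\ne(0,0)$. For $\emptyset$-definable $X$, the statement that a given formula defines, for some parameters, a bijection from $X$ to a given set in this list is a sentence. The theory is complete and decidable (\cite{rob}), so a search finds the set in the list.
\end{proof}

\begin{example}
The set $M\sm P$ has $\Dim=(1,0)$ and no points in $P$, so $M\sm P\cong[0,1)$. No such bijection is $P$-definable. Similarly, $\{(a,b)\in M^2:b\notin P+aP\}\cong M\times[0,1)$. This set is the counterexample of \cite[Section 4]{el-prod} to a decomposition into $\cal L$-definable images of products of co-small sets.
\end{example}

Euler characteristics also detect torsion in definable groups, as Strzebonski \cite{str} showed in the o-minimal case.

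\begin{cor}
Let $G$ be a definable group, $\varepsilon\in\Omega$, and $\ell$ a prime. Then $G$ has an element of order $\ell$ if and only if $\ell$ divides $\varepsilon(G)$.
\end{cor}
\begin{proof}
If $\Z/\ell\Z$ acts freely and definably on $X$, then the least elements of the orbits form a definable transversal, so $\ell$ divides $\varepsilon(X)$. Applied to translation by an element of order $\ell$, this gives one direction. Applied to cyclic permutation on the non-constant tuples $(g_1,\dots,g_\ell)$ with product $1$, it gives $\varepsilon(G)^{\ell-1}\equiv\varepsilon(\{g:g^\ell=1\})\pmod\ell$, and hence the other.
\end{proof}

\section{The other examples}\label{sec-other}

\subsection{Independent sets} Let $\cal M$ be any o-minimal expansion of a real closed field, and $P$ a dense independent set. Fix a $\dcl$-basis $\cal B$ of $M$ over $P$. Here small sets are classified by counting. For a small $S\sub M^n$ and a finite $F\sub P\cup\cal B$, let $N_S(F)=|S\cap\dcl(F)^n|$.

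\begin{prop}
For all sufficiently large $F$, the number $N_S(F)$ is finite. Two small sets $S,S'$ are in definable bijection if and only if $N_S(F)=N_{S'}(F)$ for all sufficiently large $F$. In particular, $\K\ne0$, and small sets are classified by their Euler class.
\end{prop}
\begin{proof}
Let $S$ be defined over a finite $F_0\sub P\cup\cal B$. For $a\in S^*$, there is, by independence, a least finite $\sigma(a)\sub P^*\sm F_0$ with $a\sub\dcl(F_0\cup\sigma(a))$. An increasing tuple $c$ from $P^*\sm F_0$ enumerates $\sigma(a)$ if and only if $a=h(c)$ for an $\cal L_{F_0}$-definable map $h$ that is not locally constant at $c$ in any one variable. By compactness, finitely many $h$ suffice. So $\sigma$ is definable and finite-to-one, and for $F\supseteq F_0$,
$$N_S(F)=\sum_{G\sub(F\cap P)\sm F_0}|\sigma^{-1}(G)|.$$
By (III), an $F_0$-definable bijection $S\to S'$ preserves $\sigma$, and so $N_S=N_{S'}$ above $F_0$. Conversely, suppose that $S'$ is also $F_0$-definable and that $N_S=N_{S'}$ above $F_0$. By M\"obius inversion, the fibers of $\sigma$ in $S$ and in $S'$ over each $G$ have the same size. Matching them in lexicographic order gives a definable bijection. Finally, $N_S$ is additive in $S$, so its germ depends only on the class of $S$ in $\Ks$.
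\end{proof}

Together with Theorem \ref{thm-main}, this classifies all definable sets in this example.

\subsection{Groups with the Mann property}\label{sec-mann} Let $\cal M$ be the real field and $P\le\R^{>0}$ a dense group with the Mann property, whose subgroups of $n$-th powers have finite index. Suppose that $P$ is not divisible; for example, $P=2^\Z3^\Z$. Boissonneau, Stout and Vermeulen \cite[Theorem 1]{bsv} proved that the Grothendieck ring of a non-divisible ordered abelian group is zero. The ordered group $P$ is definable in $\WM$, so $\K=0$. Theorem \ref{thm-main} now gives the following.

\begin{cor}
In this structure, non-small definable sets are classified by $\ldim$ and $\lambda$ alone. In particular, every definable subset of $\R^n$ of large dimension $n\ge1$ is in definable bijection with $\R^n$.
\end{cor}
\begin{proof}
For the second statement, such a set $X$ satisfies $X\approx_n\R^n$, by Lemma \ref{lem-sharp}.
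\end{proof}

\subsection{Future directions} We close with three questions left open by these results.

\begin{question}
Is the Grothendieck ring of every dense pair of o-minimal structures non-zero, whether or not \textup{(IV)} holds?
\end{question}

\begin{question}
Is $\K\ne0$ when $P$ is a divisible group with the Mann property, such as $2^\Q3^\Q$? What are the complete invariants of small sets in Mann pairs?
\end{question}

\begin{question}
In a dense pair of real closed fields, which $\varepsilon\in\Omega$ are strong in the sense of \cite{ks}, that is, multiplicative along definable maps all of whose fibers have the same value?
\end{question}

\end{document}
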